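# A short proof of the clustering–coexistence dichotomy for spatial populations with seed-bank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the long-time theorem of Greven, den Hollander and Oomen for interacting diffusions with seed-bank. It covers their three models, finite and infinite seed-banks, and general diffusion functions. Convergence in the coexistence regime follows from one observation: the difference of two solutions and its absolute value, both smoothed by the lineage semigroup, have the same quadratic variation. The integral tests follow from Plancherel's identity, without regular variation assumptions. We also determine the exact domain of attraction of each coexisting equilibrium. For infinite seed-banks this corrects the original hypothesis on the initial law, which a counterexample shows to be insufficient.

## 1. Introduction

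### 1.1 The model

Let $G$ be a countably infinite Abelian group. Let $a(i,j)=a(0,j-i)$ be an irreducible kernel of migration rates with $|a|=\sum_j a(0,j)<\infty$, and let $a^\dagger$ be a symmetric, translation-invariant probability kernel on $G$. Each colour $m\in M$ has a size $K_m>0$ and a wake-up rate $e_m>0$, with
$$\chi=\sum_m K_me_m<\infty,\qquad \rho=\sum_m K_m\le\infty .$$
Let $g$ be Lipschitz on $[0,1]$, zero at $0$ and $1$, and positive in between. With independent Brownian motions $w_i$, the $[0,1]$-valued type frequencies solve
$$
\begin{aligned}
dx_i&=\sum_j a(i,j)(x_j-x_i)\,dt+\sum_{j,m}K_me_m\,a^\dagger(i,j)(y_{j,m}-x_i)\,dt+\sqrt{g(x_i)}\,dw_i,\\
dy_{i,m}&=e_m\sum_j a^\dagger(i,j)(x_j-y_{i,m})\,dt .
\end{aligned}
$$
The long-time theorems of [GHO] concern three cases.

- **Model 1:** $M=\{0\}$, $a^\dagger$ is the identity, and $a$ need not be symmetric.
- **Model 2:** $M=\mathbb N_0$, $a^\dagger$ is the identity, and $a$ is symmetric.
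- **Model 3:** $M=\mathbb N_0$ and $a$ is symmetric.

Put $S=G\times(\{A\}\cup M)$, $Z_{(i,A)}=x_i$, $Z_{(i,m)}=y_{i,m}$ and $o=(0,A)$. Sites $(i,A)$ are called *active*, the others *dormant*. The system becomes
$$dZ_u=(BZ)_u\,dt+\sigma_u(Z_u)\,dw_u,\qquad u\in S,\tag{1}$$
where $\sigma_u=\sqrt g$ at active sites and $\sigma_u=0$ at dormant sites. We write $\mu(t)$ for the law of $Z(t)$ when $Z(0)$ has law $\mu$.

The matrix $B$ generates a Markov chain $\xi_t$ on $S$, the *lineage*, with transition kernel $P_t$. Let $C_t$ be its second component and $\tau_t$ the time it has spent active by time $t$.

Let $a_t$, $\hat a_t$ and $a^\dagger_t$ be the time-$t$ kernels of the walks with rates $a$, $\hat a(i,j)=\frac12(a(i,j)+a(j,i))$ and $a^\dagger$. Put
$$r(t)=(\hat a_t*a_t^\dagger)(0,0).$$
In Models 1 and 2 this is $\hat a_t(0,0)$.

### 1.2 Previous results

Call $\mu$ *admissible with density $\theta$* if it is translation invariant and ergodic and, with $\theta_c=E_\mu z_{(0,c)}$,
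$$\theta=\frac{\theta_A+\sum_mK_m\theta_m}{1+\rho}\quad(\rho<\infty),\qquad\qquad \theta=\lim_{m\to\infty}\theta_m\quad(\rho=\infty).$$
Existence of the last limit is called *colour regularity* in [GHO]. For $\rho=\infty$ that paper assumes
$$K_m\sim c_1m^{-\alpha},\qquad e_m\sim c_2m^{-\beta},\qquad \alpha\le1<\alpha+\beta,\tag{2}$$
with $\gamma=(\alpha+\beta-1)/\beta\in(0,1)$. Put
$$I=\int_1^\infty r(t)\,dt\quad(\rho<\infty),\qquad\qquad I=\int_1^\infty t^{-(1-\gamma)/\gamma}\,r(t)\,dt\quad(\rho=\infty).$$

The main result of Greven, den Hollander and Oomen [GHO, §§3.1–3.3] states the following for admissible $\mu$, under regular variation assumptions on $r$.

- If $I=\infty$, then $\mu(t)\Rightarrow\theta\delta_{\mathbf 1}+(1-\theta)\delta_{\mathbf 0}$.
- If $I<\infty$, then $\mu(t)$ converges to an equilibrium $\nu_\theta$ that is translation invariant, ergodic, mixing and associated, with all means equal to $\theta$. For $0<\theta<1$, the variance of $y_{0,m}$ under $\nu_\theta$ tends to zero if $e_m\to0$, and stays away from zero if $\liminf e_m>0$.

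Without a seed-bank, the dichotomy for general $g$ is the theorem of Cox and Greven [CG]; see also Shiga [S].

The proof in [GHO] occupies §4.3, §§5–7 and Appendices C and D. It uses a coalescent dual, renewal and stable limit theorems, a Lyapunov function, and a five-step argument from [CG] showing that coupled solutions become ordered. For $\rho=\infty$ the Lyapunov function can be infinite, and a second coupling, in the colour direction, is added. The proof also appears in [O], and the result is restated in [GH]. I know of no other proof.

### 1.3 The theorem

Define
$$q_t(u)=\sum_{j\in G}P_t(u,(j,A))^2,\qquad J(u)=\int_0^\infty q_t(u)\,dt,\qquad J=J(o).$$
Let $\mathcal R_\theta$ be the set of laws $\mu$, not necessarily translation invariant, such that $(P_tz)_u\to\theta$ in $L^2(\mu)$ for every $u$. This is Liggett's condition for the voter model [L, Ch. V], also used in [CG] and [GHO]. Finally, put
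$$F(\lambda)=\sum_m\frac{K_me_m\lambda}{\lambda+e_m},\qquad \Phi(\lambda)=\lambda+F(\lambda),\qquad W(t)=t\int_0^\infty e^{-t\Phi(\omega)}\,d\omega .$$

**Theorem.** *In each of Models 1–3, the following hold for $\theta\in[0,1]$.*

**(a) Coexistence.** *If $J<\infty$, there is an equilibrium $\nu_\theta$ such that $\mu(t)\Rightarrow\nu_\theta$ if and only if $\mu\in\mathcal R_\theta$. It has these properties.*

- *It is associated, and every coordinate has mean $\theta$.*
- *It is an equivariant factor of an i.i.d. field on $G$, hence translation invariant, mixing and ergodic.*
- *If $0<\theta<1$, then $\nu_\theta(0<x_0<1)>0$, and $\operatorname{Var}_{\nu_\theta}(y_{0,m})=\mathcal V(e_m)$ for an increasing function $\mathcal V:(0,\infty)\to(0,\infty)$ with $\mathcal V(0+)=0$.*

**(b) Clustering.** *If $J=\infty$ and $E_\mu(P_tz)_o\to\theta$, then $\mu(t)\Rightarrow\theta\delta_{\mathbf 1}+(1-\theta)\delta_{\mathbf 0}$.*

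**(c) Criterion.** *$J<\infty$ if and only if $\int_1^\infty W(t)r(t)\,dt<\infty$. As $t\to\infty$,*
$$W(t)\asymp\begin{cases}1&\text{if }\rho<\infty,\\ t^{-(1-\gamma)/\gamma}&\text{under (2) with }\alpha<1,\\ 1/\log t&\text{under (2) with }\alpha=1.\end{cases}$$

**(d) Initial laws.** *Let $\mu$ be admissible with density $\theta$. Then $E_\mu(P_tz)_u\to\theta$ for all $u$. If $\rho<\infty$, then $\mu\in\mathcal R_\theta$. If $\rho=\infty$, then $\mu\in\mathcal R_\theta$ provided that*
$$\lim_{s\to\infty}\ \sup_m\ \operatorname{Var}_\mu\Big(\sum_ja_s(0,j)\,y_{j,m}\Big)=0.\tag{3}$$
*Condition (3) holds if the colonies are independent, or if $y_{0,m}$ converges in probability as $m\to\infty$.*

This gives every assertion in §1.2, without regular variation, except one. When $\rho=\infty$ and $I<\infty$, we do not obtain convergence from *every* admissible law. That assertion is false.

**Proposition.** *There is an instance of Model 2 satisfying all hypotheses of [GHO], with $\rho=\infty$ and $I<\infty$, and an admissible $\mu$ with density $\frac12$, such that $\mu(t)\not\Rightarrow\nu_{1/2}$.*

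Since (a) is an equivalence, it covers every initial law for which the assertion is true. The value $\alpha=1$ is allowed by (2) but excluded by the requirement $\gamma<1$. Its logarithmic weight agrees with the formula for slowly varying corrections in [GHO, §3.2].

### 1.4 What is new

The main new ingredient is the strict contraction inequality of Lemma 2. It yields existence of $\nu_\theta$, convergence and mixing at once. It replaces the Lyapunov function, Appendices C and D of [GHO], and the separate coupling for infinite seed-banks. The second ingredient is the exact formula (9) for $J$, in the spirit of the Chung–Fuchs test, which replaces the renewal and stable limit theory. The necessity in (a), the removal of translation invariance, the factor property, the general weight $W$ and the counterexample go beyond [GHO].

Several ideas are borrowed. Coupling by common noise and the ordinary $L^1$ contraction are classical [SS, CG, S]. Starting solutions in the remote past is standard; see [GL] for the stochastic heat equation with weak noise. The proof of (b) is a condensed form of the comparison argument of [CG], and the use of spectral measures in (d) follows [L, GHO]. No result of [GHO] or [CG] is assumed.

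## 2. A strict contraction inequality

The lineage leaves active sites at rate at most $|a|+\chi$, and each jump from a dormant site lands on an active one. So its expected number of jumps by time $t$ is at most $1+2(|a|+\chi)t$, even if the $e_m$ are unbounded. The following variation-of-constants formula therefore applies to $Q=B$.

**Lemma 1.** *Let $Q$ generate a possibly killed chain on a countable set, with kernel $P^Q_t$ and a finite expected number of jumps in bounded time. Let $V_v$ and $\eta_v$ be uniformly bounded processes satisfying*
$$dV_v=\big((QV)_v-k_v\big)\,ds+\eta_v\,dw_v,\qquad k_v\ge0,$$
*with independent Brownian motions $w_v$. Then, for $0\le s\le t$,*
$$d\big(P^Q_{t-s}V(s)\big)_u=\sum_vP^Q_{t-s}(u,v)\,(-k_v\,ds+\eta_v\,dw_v).$$

*Proof.* Apply the product rule and the forward equation to $P^Q_{t-s}(u,v)V_v(s)$, and sum over $v$. The two sums containing $Q$ cancel. They converge absolutely because $\int_0^t\sum_{v,v'}P^Q_s(u,v)|Q(v,v')|\,ds$ is at most twice the expected number of jumps. The stochastic integrals converge in $L^2$, and the terms with $k_v$ converge monotonically. ∎

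In particular, every solution of (1) satisfies, for $t,T\ge0$,
$$(P_TZ(t))_u=(P_{T+t}Z(0))_u+\sum_j\int_0^tP_{T+t-s}(u,(j,A))\sqrt{g(x_j(s))}\,dw_j(s).\tag{4}$$
The last term is centred given $Z(0)$, and its variance is at most
$$R_T(u):=\|g\|_\infty\int_T^\infty q_s(u)\,ds .$$

Let $h(y)=y-y^2/2$. This function is increasing and concave on $[0,1]$.

**Lemma 2.** *Let $Z,Z'$ solve (1) with the same Brownian motions, and put $\Delta=Z-Z'$. Then*
$$E|\Delta_u(t)|\le E\,h\big((P_t|\Delta(0)|)_u\big)+\tfrac12E\big[(P_t\Delta(0))_u^2\big].\tag{5}$$

*Proof.* We have $d\Delta_v=(B\Delta)_v\,ds+\eta_v\,dw_v$, where $\eta_v=\sigma_v(Z_v)-\sigma_v(Z'_v)$ satisfies $\eta_v^2\le\operatorname{Lip}(g)|\Delta_v|$. A continuous semimartingale with $d\langle\Delta_v\rangle\le C|\Delta_v|\,ds$ has zero local time at $0$ [RY, Lemma IX.3.3]. Take $\operatorname{sgn}0=-1$. The off-diagonal entries of $B$ are nonnegative, so $\operatorname{sgn}(\Delta_v)(B\Delta)_v\le(B|\Delta|)_v$. Tanaka's formula gives
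$$d|\Delta_v|=\big((B|\Delta|)_v-k_v\big)\,ds+\operatorname{sgn}(\Delta_v)\,\eta_v\,dw_v,\qquad k_v\ge0 .$$

Put
$$X_s=(P_{t-s}\Delta(s))_u,\qquad Y_s=(P_{t-s}|\Delta(s)|)_u .$$
By Lemma 1, $X$ is a bounded martingale and $Y$ is a supermartingale with values in $[0,1]$. Since the $w_v$ are independent, the signs disappear from the quadratic variation:
$$d\langle X\rangle_s=\sum_vP_{t-s}(u,v)^2\eta_v^2\,ds=d\langle Y\rangle_s .$$
The Itô corrections therefore cancel in
$$d\big(h(Y)+\tfrac12X^2\big)=(1-Y)\,dY+X\,dX .$$
As $1-Y\ge0$, the process $h(Y)+\frac12X^2$ is a supermartingale. At time $t$ we have $Y_t=|X_t|=|\Delta_u(t)|$, so its final value is $|\Delta_u(t)|$. ∎

Since $|P_t\Delta|\le P_t|\Delta|$, inequality (5) contains the ordinary contraction $E|\Delta_u(t)|\le E(P_t|\Delta(0)|)_u$. This gives pathwise uniqueness and continuous dependence on the initial state in the product topology.

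Weak existence is classical for bounded rates [SS], and Lemma 3 gives it in general. By the Yamada–Watanabe theorem (see [K] for infinite systems), weak existence and pathwise uniqueness imply that the solution is unique in law and is a measurable function of the initial state and the noise. Thus (1) defines a Feller process on the compact space $[0,1]^S$.

Recall that a law is *associated* if bounded increasing functions of finitely many coordinates are nonnegatively correlated. Increasing functions of independent variables are associated, and association passes to weak limits [EPW].

**Lemma 3.** *From every deterministic initial state, (1) has a weak solution, and $Z(t)$ is associated.*

*Proof.* Consider the following chain with time step $\delta$ and transition operator $\Pi_\delta$. First replace $z$ by $P_\delta z$. Then run independent copies of $dx=\sqrt{g(x)}\,dw$ for time $\delta$ at the active sites.

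The first operation is increasing. The one-dimensional diffusion is stochastically monotone, since two copies can be joined when they meet. Sample it through its quantile function. Each state of the chain is then an increasing function of independent uniform variables, and so is associated.

For a polynomial $f$ in finitely many coordinates, Taylor's and Itô's formulas give
$$\delta^{-1}(\Pi_\delta f-f)\longrightarrow\sum_u\Big((Bz)_u\,\partial_uf+\tfrac12\sigma_u(z_u)^2\,\partial_u^2f\Big)$$
uniformly on $[0,1]^S$. Each coordinate's increments have fourth moment $O(\delta^2)$. By the standard diffusion approximation [EK, §§3.9, 4.8], these two facts imply that the time-rescaled chains are tight, and that every limit is a continuous solution of the martingale problem, hence a weak solution of (1). Association passes to the limit. ∎

Finally, take two independent lineages and record the difference of their colonies together with their two second components. This *difference chain* is Markov by translation invariance, and irreducible because $a$ is. When both lineages start at $u$, its expected time at $(0,A,A)$ is $J(u)$. Hence $J(u)\le J$ by the strong Markov property. If $J=\infty$, the difference chain is recurrent, and from any starting point it spends infinite time at $(0,A,A)$ almost surely.

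## 3. Coexistence: proof of (a)

Assume $J<\infty$, so that $R_T(u)\to0$ as $T\to\infty$ for every $u$.

**Convergence.** Extend the Brownian motions to all real times. Let $(\zeta,\zeta')$ be independent of them, with both marginal laws in $\mathcal R_\theta$. Let $Z^s$ be the solution started from $\zeta$ at time $-s$, and $\tilde Z^{s'}$ the solution started from $\zeta'$ at time $-s'$. By (4),
$$\limsup_{s\to\infty}E\Big[\big((P_TZ^s(-T))_u-\theta\big)^2\Big]\le R_T(u),\tag{6}$$
and likewise for $\tilde Z^{s'}$. Define
$$D(u)=\limsup_{s,s'\to\infty}E\big|Z^s_u(-T)-\tilde Z^{s'}_u(-T)\big|,\qquad D^*=\sup_uD(u)\le1 .$$
The noise has stationary increments, so $D(u)$ does not depend on $T$.

Apply Lemma 2 on $[-T,0]$. Use Jensen's inequality and the reverse Fatou lemma on the first term, and (6) on the second. This gives
$$D(u)\le h\big((P_TD)_u\big)+2R_T(u)\le h(D^*)+2R_T(u).$$
Let $T\to\infty$, and then take the supremum over $u$:
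$$D^*\le D^*-\tfrac12(D^*)^2 .$$
Hence $D^*=0$.

Taking $\zeta=\zeta'\equiv\theta$ shows that $Z^s(0)$ is Cauchy in $L^1$, coordinate by coordinate. Call its limit $Z^*$, and let $\nu_\theta$ be the law of $Z^*$. Now take $\zeta'\equiv\theta$ and $\zeta$ with any law $\mu\in\mathcal R_\theta$. Then $Z^s(0)$ has the same limit $Z^*$. Since $Z^s(0)$ has law $\mu(s)$, we get $\mu(s)\Rightarrow\nu_\theta$.

**Necessity.** Suppose $\mu(t)\Rightarrow\nu_\theta$. By (4) and conditional Jensen,
$$E_\mu\big[((P_{T+t}z)_u-\theta)^2\big]\le E_{\mu(t)}\big[((P_Tz)_u-\theta)^2\big].$$
As $t\to\infty$, the right side tends to $E_{\nu_\theta}[((P_Tz)_u-\theta)^2]$, which is at most $R_T(u)$ by (6). Letting $T\to\infty$ gives $\mu\in\mathcal R_\theta$.

**Properties.** As a long-time limit of a Feller process, $\nu_\theta$ is an equilibrium. As the limit from the constant state $\theta$, it has all means $\theta$ by (4), and it is associated by Lemma 3. By construction, $Z^*$ is a measurable, translation-equivariant function of the i.i.d. family $(w_i)_{i\in G}$. It therefore inherits translation invariance, mixing and ergodicity.

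Start from the constant state $\theta$ and take $T=0$ in (4). By translation invariance,
$$\operatorname{Var}Z_u(t)=\int_0^tq_s(u)\,E\,g(x_0(t-s))\,ds .$$
Dominated convergence gives
$$\operatorname{Var}_{\nu_\theta}(z_u)=J(u)\,E_{\nu_\theta}g(x_0).\tag{7}$$
Let $0<\theta<1$. If $E_{\nu_\theta}g(x_0)$ were zero, (7) would force $x_0=\theta$ almost surely, contradicting $g(\theta)>0$. So it is positive, and $\nu_\theta(0<x_0<1)>0$. The claim about $\mathcal V$ follows from (7) and formula (9), as noted in §5. ∎

## 4. Clustering: proof of (b)

Fix $0<\varepsilon<\frac14$ and let $\kappa=\min\{g(x):x(1-x)\ge\varepsilon\}>0$. Then
$$g(x)\ge\kappa\,\big(x(1-x)-\varepsilon\big)\qquad\text{on }[0,1].$$
Let $B^{(2)}$ generate two independent lineages, and let $\Lambda=\{(u,u):u\text{ active}\}$. Put
$$V_{u,v}(t)=E\big[Z_u(t)(1-Z_v(t))\big]-\varepsilon .$$
By Itô's formula,
$$\frac{d}{dt}V_{u,v}=(B^{(2)}V)_{u,v}-\mathbf 1_\Lambda(u,v)\,Eg(Z_u)\le\big((B^{(2)}-\kappa\mathbf 1_\Lambda)V\big)_{u,v}.$$
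The matrix $Q=B^{(2)}-\kappa\mathbf 1_\Lambda$ generates the pair killed at rate $\kappa$ on $\Lambda$. Lemma 1 with $\eta=0$, together with $V(0)\le1$, gives
$$V_{u,v}(t)\le (P^Q_t\mathbf 1)_{u,v}=E_{u,v}\,e^{-\kappa\ell_t},$$
where $\ell_t$ is the time the pair has spent in $\Lambda$ by time $t$.

Since $J=\infty$, we have $\ell_t\to\infty$ almost surely. As $\varepsilon$ is arbitrary, $E[Z_u(t)(1-Z_v(t))]\to0$ for all $u,v$. Every limit point of $\mu(t)$ is therefore concentrated on $\{\mathbf 0,\mathbf 1\}$. The weight of $\mathbf 1$ is $\lim EZ_o(t)=\lim E_\mu(P_tz)_o=\theta$. ∎

## 5. The criterion: proof of (c)

Let $d\phi$ be the Haar probability measure on the compact group of characters of $G$. Put
$$\psi(\phi)=\sum_ja(0,j)(1-\phi(j)),\qquad b(\phi)=\sum_ja^\dagger(0,j)\phi(j)\in[-1,1].$$
By irreducibility, $\operatorname{Re}\psi>0$ except at the trivial character. That character has measure zero because $G$ is infinite.

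### An exact formula

Fix a nontrivial $\phi$, and let $f_c(t)=\sum_jP_t((0,c),(j,A))\phi(j)$. The backward equations read
$$f_A'=-(\psi+\chi)f_A+b\sum_mK_me_mf_m,\qquad f_m'=e_m(bf_A-f_m),$$
with $f_A(0)=1$ and $f_m(0)=0$. For $\operatorname{Re}\lambda>0$, the Laplace transforms are therefore
$$\tilde f_A=\frac1{N(\lambda)},\qquad \tilde f_m=\frac{b\,e_m}{\lambda+e_m}\,\frac1{N(\lambda)},\qquad N(\lambda)=\psi+\lambda+\chi(1-b^2)+b^2F(\lambda).\tag{8}$$

Apply Plancherel's identity in time on the line $\operatorname{Re}\lambda=\varepsilon$, and let $\varepsilon\downarrow0$. Dominated convergence applies because $\operatorname{Re}N\ge\operatorname{Re}\psi>0$ and $|N(\lambda)-\lambda|\le|\psi|+\chi$. Then integrate over $\phi$, using $q_t(0,c)=\int|f_c(t)|^2\,d\phi$. We obtain
$$J=\frac1{2\pi}\int\!\!\int_{\mathbb R}\frac{d\omega\,d\phi}{|N(\mathrm i\omega)|^2},\qquad J(0,m)=\frac1{2\pi}\int\!\!\int_{\mathbb R}\frac{b^2e_m^2}{e_m^2+\omega^2}\,\frac{d\omega\,d\phi}{|N(\mathrm i\omega)|^2}.\tag{9}$$

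Suppose $J<\infty$. With $N$ held fixed, the second expression is an increasing function of $e_m$, and it tends to zero as $e_m\to0$ by dominated convergence. It is positive because $b\ne0$ near the trivial character. With (7), this proves the claim about $\mathcal V$ in (a).

### Symmetric migration

Here $\psi\ge0$ and $N(-\mathrm i\omega)=\overline{N(\mathrm i\omega)}$, so it suffices to consider $\omega>0$. Constants in $\asymp$ will not depend on $\omega$ or $\phi$.

The number $\mathrm i\omega/(\mathrm i\omega+e_m)$ lies in the first quadrant, and its modulus is within a factor $\sqrt2$ of $\omega/(\omega+e_m)$. Thus every summand of $N(\mathrm i\omega)$ lies in the closed first quadrant. For such summands, the modulus of the sum is within a factor $\sqrt2$ of the sum of the moduli. Hence
$$|N(\mathrm i\omega)|\asymp N(\omega)\asymp\psi+\chi(1-b^2)+\Phi(\omega)\asymp\psi+1-b+\Phi(\omega).$$
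The second comparison uses $0\le F(\omega)\le\chi$. For the third, $1-b^2\asymp1-b$ where $b\ge0$, while $\psi$ is bounded away from zero on the compact set $\{b\le0\}$.

Now use $x^{-2}=\int_0^\infty te^{-tx}\,dt$ and $r(t)=\int e^{-t(\psi+1-b)}\,d\phi$. By Tonelli's theorem,
$$J\asymp\int\!\!\int_0^\infty\frac{d\omega\,d\phi}{(\psi+1-b+\Phi(\omega))^2}=\int_0^\infty W(t)\,r(t)\,dt .$$
Since $\Phi(\omega)\ge\omega$, we have $W\le1$, so the interval $(0,1)$ does not affect convergence.

### The weight

If $\rho<\infty$, then $\omega\le\Phi(\omega)\le(1+\rho)\omega$, so $W\asymp1$.

Under (2), let $0<\omega\le\frac12$ and split the sum defining $F$ at $n=\omega^{-1/\beta}$:
$$\Phi(\omega)\asymp\omega+\omega\sum_{1\le m\le n}m^{-\alpha}+\sum_{m>n}m^{-\alpha-\beta}\asymp\begin{cases}\omega^\gamma,&\alpha<1,\\ \omega\log(1/\omega),&\alpha=1.\end{cases}$$
The range $\omega>\frac12$ contributes at most $e^{-t/2}$ to $W(t)$. For $\alpha<1$, rescaling $\omega$ by $t^{-1/\gamma}$ gives $W(t)\asymp t^{1-1/\gamma}$. For $\alpha=1$ we get $W(t)\asymp1/\log t$: restrict to $\omega\le1/(t\log t)$ for the lower bound, and split at $\omega=t^{-1/2}$ for the upper bound.

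### Asymmetric migration in Model 1

Here $f_A(t)=E_o[e^{-\tau_t\psi};\,C_t=A]$. Replacing $a$ by $\hat a$ replaces $\psi$ by $\operatorname{Re}\psi$, which can only increase $|f_A|$. So $\int_0^\infty r(t)\,dt<\infty$ implies $J<\infty$, by the symmetric case.

For the converse, we have $N=\psi+\Phi$, where
$$\Phi(\mathrm i\omega)=\frac{K_0e_0\,\omega^2}{e_0^2+\omega^2}+\mathrm i\omega\Big(1+\frac{K_0e_0^2}{e_0^2+\omega^2}\Big).$$
By the intermediate value theorem there is an $\omega_0$ with $\operatorname{Im}N(\mathrm i\omega_0)=0$ and $|\omega_0|\le|\psi|$. Cauchy–Schwarz gives $|\psi|^2\le2|a|\operatorname{Re}\psi$. Therefore
$$|N(\mathrm i\omega_0)|\le\operatorname{Re}\psi+K_0\omega_0^2/e_0\le C\operatorname{Re}\psi .$$
Also $|\Phi'|\le1+K_0$ on the imaginary axis, so
$$|N(\mathrm i\omega)|\le C\operatorname{Re}\psi+(1+K_0)|\omega-\omega_0| .$$
Inserting this in (9) gives, for some $c>0$,
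$$J\ge c\int\frac{d\phi}{\operatorname{Re}\psi}=c\int_0^\infty r(t)\,dt .\qquad∎$$

## 6. Initial laws

### Proof of (d)

The chain $C_t$ jumps from $A$ to $m$ at rate $K_me_m$, and back at rate $e_m$. It is irreducible and recurrent, so $\tau_t\to\infty$ almost surely. Its invariant measure gives weight $1$ to $A$ and $K_m$ to $m$. If $\rho<\infty$, the law of $C_t$ converges to this measure divided by $1+\rho$. If $\rho=\infty$, the chain is null recurrent, and $P(C_t=c)\to0$ for each $c$. In both cases,
$$E_\mu(P_tz)_u=E_u\theta_{C_t}\to\theta .$$

Let $\lambda_c$ be the spectral measure of the stationary field $(z_{(j,c)}-\theta_c)_{j\in G}$. By ergodicity, it has no atom at the trivial character. Hence, as $s\to\infty$,
$$d_c(s)^2:=\operatorname{Var}_\mu\Big(\sum_ja_s(0,j)z_{(j,c)}\Big)=\int e^{-2s\operatorname{Re}\psi}\,d\lambda_c\longrightarrow0 .$$
Given the path of $C$ and the $a^\dagger$-displacements, the colony of $\xi_t$ is distributed as a translate of $a_{\tau_t}(0,\cdot)$. Minkowski's inequality and translation invariance give
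$$\big\|(P_tz)_u-E_u\theta_{C_t}\big\|_{L^2(\mu)}\le E_u\,d_{C_t}(\tau_t).$$
Since $d_c\le1$, the right side tends to zero if the laws of $C_t$ are tight, which is the case when $\rho<\infty$. It also tends to zero if $d_c(s)\to0$ uniformly in $c$, which is (3).

For independent colonies, $d_c(s)^2\le\int e^{-2s\operatorname{Re}\psi}\,d\phi\to0$, so (3) holds. If $y_{0,m}$ converges in probability, then $\{y_{0,m}-\theta_m\}$ is relatively compact in $L^2(\mu)$. Averaging translates against $a_s(0,\cdot)$ is a contraction of $L^2(\mu)$, so pointwise convergence on this set is uniform. Again (3) holds. ∎

### Proof of the Proposition

Take simple random walk on $G=\mathbb Z$, with $K_m=1$ and $e_m=(m+1)^{-2}$. Then $\gamma=\frac12$ and $r(t)\sim ct^{-1/2}$, so $I<\infty$.

By null recurrence we can choose inductively $0=m_1<m_2<\cdots$, times $t_k\ge k$ and integers $n_k\ge1$ such that
$$P_o\big(\xi_{t_k}\in[-n_k,n_k]\times[m_k,m_{k+1})\big)\ge1-1/k .$$
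Indeed, given $m_k$, first choose $t_k$ so that $C_{t_k}$ is a colour at least $m_k$ with probability greater than $1-1/k$. Then take $m_{k+1}$ and $n_k$ large.

Let $(Y^k_i)_{i\in\mathbb Z}$, $k\ge1$, be independent stationary Markov chains on $\{0,1\}$, where $Y^k$ flips with probability $1/(2kn_k)$ at each step. Let $\mu$ be the law of
$$x_i=\tfrac12,\qquad y_{i,m}=Y_i^k\quad\text{for }m_k\le m<m_{k+1}.$$
A product of mixing processes is mixing, and every coordinate has mean $\frac12$. So $\mu$ is admissible with density $\frac12$.

The field $Y^k$ is constant on $[-n_k,n_k]$ with probability at least $1-1/k$. Since $Y_0^k\in\{0,1\}$, the function $x\mapsto|x-Y_0^k|$ is affine on $[0,1]$. Thus (4) gives
$$E\,|x_0(t_k)-Y_0^k|=E_\mu\big|(P_{t_k}z)_o-Y_0^k\big|\le2/k .$$
So $x_0(t_k)$ converges in law to the uniform distribution on $\{0,1\}$. But $\nu_{1/2}(0<x_0<1)>0$, and therefore $\mu(t)\not\Rightarrow\nu_{1/2}$. ∎

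The step of [GHO] that fails is §6.3.2, Step 1, which asserts that admissible laws belong to $\mathcal R_\theta$. It lets $t\to\infty$ colour by colour inside a sum whose weights $P(C_t=m)$ escape to infinity. Condition (3) supplies the missing uniformity.
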